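\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,chngcntr}
\usepackage[colorlinks=true]{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sG}{\mathsf G}
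\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spe}{Sp}
\DeclareMathOperator{\HRH}{HRH}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Exact formulas for the HRH level]{Exact Formulas for the Hodge Rational Homology Level of Local Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirks, Olano and Raychaudhury proved inequalities between the Hodge rational homology level $\HRH(Z)$ of a local complete intersection, its Verdier specialization and its spectrum. We replace them by equalities. The lowest Hodge indices of the unipotent specialization are given by the HRH levels of $Z$, of the blow-up along $Z$, and of intermediate incidence varieties. The level $\HRH(Z)$ itself is determined by an alternating sum of integer spectra, for any codimension and any singular locus. We also remove the hypothesis of rational singularities from their Bernstein--Sato bound, and we disprove their conjecture on Bernstein--Sato polynomials.
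\end{abstract}

\maketitle

\section{Introduction}

The Hodge rational homology level $\HRH(Z)\in\ZZ_{\geq-1}\cup\{+\infty\}$ of \cite{DOR1} (see also \cite{PP}) measures how close a variety is to being a rational homology manifold. If $Z=V(f)$ is a hypersurface in a smooth $n$-fold, then \cite[Thm.~A]{DOR2} gives
\[ \HRH(Z)=p(\varphi_{f,1}(\cO),F)+n-2, \]
where $p(-,F)$ is the index of the first non-zero step of the Hodge filtration. At an isolated singularity, this number is the smallest integer spectral number minus two. In higher codimension the corresponding results of \cite{DOR2} are inequalities. The purpose of this paper is to find the equalities behind them.

Throughout, $X$ is a smooth connected complex variety of dimension $n$, and $Z\subseteq X$ is a subvariety of dimension $d=n-r$ cut out by a regular sequence $f=(f_1,\dots,f_r)$. In \cite{DOR2} the role of the vanishing cycles is played by the monodromic mixed Hodge module $Q^\ZZ$ on $X\times\Aff^r$, the quotient of the unipotent Verdier specialization of $\cO_X$ by $\QQ^H_{Z\times\Aff^r}[n]$. We write $\cQ^k$ for its monodromic pieces. Let $\Spe_\ZZ(Z,x)\in\ZZ[t]$ be the part with integer exponents of the reduced spectrum of \cite{DMS}, and let $\Spe_{\min,\ZZ}(Z,x)$ be its order in $t$. The main result \cite[Thm.~B]{DOR2} states that
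\begin{equation}\tag{$*$}\label{eq-DOR}
p(Q^\ZZ,F)+n-1\leq\HRH(Z),\qquad p(Q^\ZZ_x,F)+n+1\leq\Spe_{\min,\ZZ}(Z,x).
\end{equation}
A subscript $x$ means that $X$ is replaced by a small neighborhood of $x$.

We start with the first inequality. Let $\sG_k$ be the Grassmannian of linear subspaces of codimension $k$ in $\Aff^r$, and put
\[ \cZ_k=\{(x,\Lambda)\in X\times\sG_k\mid f(x)\in\Lambda\},\qquad h_k=\HRH(\cZ_k). \]
Then $\cZ_k$ is a local complete intersection of codimension $k$, with $\cZ_r=Z$ and $\cZ_{r-1}=\Bl_ZX$.

\begin{introthm}\label{thm-Q} In the notation above, the following hold.
\begin{enumerate}
\item $p(Q^\ZZ,F)+n-1=\min\{\HRH(Z),\HRH(\Bl_ZX)\}$.
\item $p(\cQ^k,F)+n-1=\HRH(\cZ_k)$ for $1\leq k\leq r-1$.
\item For $r\geq2$, a tuple $(h_1,\dots,h_r)$ in $\ZZ_{\geq-1}\cup\{+\infty\}$ arises from some $Z\subseteq X$ if and only if
\[ h_k\leq h_{k+1}+1\ \ (1\leq k\leq r-1)\quad\text{and}\quad h_{k+1}\leq h_k\ \ (1\leq k\leq r-2). \]
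\end{enumerate}
\end{introthm}

Thus the first inequality in \eqref{eq-DOR} is an equality exactly when $\HRH(Z)\leq\HRH(\Bl_ZX)$. For $r\geq2$, we have $Q^\ZZ=0$ if and only if $\Bl_ZX$ is a rational homology manifold. The introduction of \cite{DOR2} asks for an interpretation of the ``missed jumps'', that is, of the equalities $p(\cQ^k,F)=p(\cQ^{k+1},F)$. Parts (1) and (2) give one, and part (3) shows that every pattern of missed jumps occurs.

Next we compute $\HRH(Z)$ itself. Given $x\in Z$, choose a flag $0=\Lambda_r\subset\dots\subset\Lambda_0=\Aff^r$ by taking, in succession, a general line $\Lambda_{k-1}/\Lambda_k$ in $\Aff^r/\Lambda_k$. Put $Z_k=f^{-1}(\Lambda_k)$ and
\[ P(Z,x)=\sum_{k=1}^r(-1)^{r-k}\Spe_\ZZ(Z_k,x)\in\ZZ[t]. \]
For a hypersurface this is the integer spectrum. Below, $S$ runs over the irreducible closed subsets of $Z$, and $x_S$ is a general point of $S$. We set $\ord0=+\infty$ and $\deg0=-\infty$.

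\begin{introthm}\label{thm-spectrum} The polynomial $P(Z,x)$ depends only on $Z$ and $x$, and
\[ \HRH(Z)=d-1-\max_{x\in Z}\,\deg P(Z,x)=\min_S\big(\ord P(Z,x_S)-\dim S\big)-2. \]
Moreover, for every $x\in Z$,
\[ p(Q_x^\ZZ,F)+n+1\leq\min\{\HRH_x(Z),\HRH_x(Z_{r-1})\}+2\leq\Spe_{\min,\ZZ}(Z,x). \]
If $x$ is an isolated singular point, then the last inequality is an equality, and $\HRH_x(Z)=\ord P(Z,x)-2$.
\end{introthm}

For isolated singularities this sharpens the bound $\HRH_x(Z)\geq\Spe_{\min,\ZZ}(Z,x)-2$ of \cite[Thm.~C]{DOR2}. In that case a different exact criterion, in terms of the Hodge numbers of the Milnor fiber, is \cite[Prop.~6.1]{DOR2}.

The next result determines the codimensions in which the second inequality of \eqref{eq-DOR} is always attained.

\begin{introthm}\label{thm-codim2} \leavevmode
\begin{enumerate}
\item If $r\leq2$, then $p(Q^\ZZ,F)+n+1=\min_S\big(\Spe_{\min,\ZZ}(Z,x_S)-\dim S\big)$. In particular, the second inequality in \eqref{eq-DOR} is an equality at isolated singular points.
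\item For every $r\geq3$ there is an isolated singularity with $\Spe_\ZZ(Z,x)=0$ and $Q_x^\ZZ\neq0$.
\end{enumerate}
\end{introthm}

For $r\leq 2$ it follows that $\HRH(Z)\geq\min_S(\Spe_{\min,\ZZ}(Z,x_S)-\dim S)-2$. We do not know whether this bound, which uses the spectrum of $Z$ alone, holds for non-isolated singularities when $r\geq3$.

We turn to the Bernstein--Sato polynomial $b_f(s)$ of \cite{BMS}. Let $\widetilde b_f(s)=b_f(s)/(s+r)$, and let $\widetilde\alpha_\ZZ(Z)$ be the least integer $j$ with $\widetilde b_f(-j)=0$, or $+\infty$ if there is none. The following is proved in \cite[Cor.~E(2)]{DOR2} when $Z$ has rational singularities.

\begin{introthm}\label{thm-BS} For every $Z$ as above, $\widetilde\alpha_\ZZ(Z)-r-1\leq\HRH(Z)$. In particular, if $\widetilde b_f(s)$ has no integer root, then $Z$ is a rational homology manifold.
\end{introthm}

The other two inequalities of that corollary become false without the hypothesis; see Example~\ref{ex-cusps}.

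Finally, let $g=\sum y_if_i$ on $X\times\Aff^r_y$ and let $U=\{y\neq0\}$. It is conjectured in \cite[Conj.~5.20]{DOR2} that $b_g(s)$ divides $(s+r)\,b_{g|_U}(s)$.

\begin{introthm}\label{thm-conj} This conjecture fails in every codimension $r\geq2$. There is a cone over a smooth complete intersection of $r$ quadrics, with rational singularities, for which at least $\lfloor r/2\rfloor$ distinct integer roots of $b_g(s)$ are not roots of $(s+r)\,b_{g|_U}(s)$.
\end{introthm}

\begin{remark*}
Besides \cite{DOR2}, the closest earlier work is that of Dimca and Saito \cite{DS}. They describe the weight graded pieces of the vanishing cycles of a one-parameter smoothing. For local complete intersections they deduce that the eigenvalue $1$ is absent if and only if the total space and the special fiber are both rational homology manifolds. Proposition~\ref{prop-DS} below is a form of their decomposition and is not new. The isolated case of Proposition~\ref{prop-recursion} is a quick consequence of it. We apply it to the deformation to the normal cone, whose vanishing cycles are also used in \cite{DMO}, and we combine it with the microlocalization of \cite{Dir}.

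The alternating sum $P(Z,x)$ imitates the L\^e--Greuel formula. A different correction of the integer spectrum of an isolated singularity is due to Ebeling and Steenbrink \cite{ES}. The HRH levels of a variety and of a divisor in it are compared, by means of $b$-functions, in \cite{DP}. Criteria for rational homology manifolds using other $b$-functions are given in \cite{Tor}.
\end{remark*}

\noindent\textbf{Plan of the paper.} Section~\ref{sec-prelim} fixes conventions and states the results we quote. In Section~\ref{sec-main}, we attach a Hodge module to every local complete intersection (\S\ref{ss-Phi}). We then prove Theorem~\ref{thm-Q}(1) and (2) in \S\ref{ss-Q}, Theorems~\ref{thm-spectrum} and~\ref{thm-codim2}(1) in \S\ref{ss-spectrum}, and Theorem~\ref{thm-BS} in \S\ref{ss-BS}. The examples of Section~\ref{sec-ex} prove Theorems~\ref{thm-Q}(3), \ref{thm-codim2}(2) and~\ref{thm-conj}.

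\section{Preliminaries}\label{sec-prelim}

\subsection{The lowest Hodge piece}
We use mixed Hodge modules \cite{Sai90} with the conventions of \cite{DOR2}. The module $\cM$ underlying $M$ is a left $\mathcal D$-module, and its Hodge filtration is indexed as for right modules. We abbreviate $p(M)=p(\cM,F)$. Then $p(M(1))=p(M)+1$, and $p(M)$ is the minimum of $p(M')$ over the simple constituents $M'$ of $M$. We also use three standard facts; see \cite[Rmk.~1.3]{DMS} and \cite[Section~2]{DOR1}.
\begin{enumerate}
\item[(a)] For a locally closed embedding $i$, the functors $\cH^ji^*$ and $\cH^ji^!$ do not decrease $p$.
\item[(b)] If $\mu$ is smooth and surjective of relative dimension $c$, then $p(\mu^*M[c])=p(M)-c$.
\item[(c)] If $M$ is simple and $F_p\cM\neq0$, then $\Supp F_p\cM=\Supp M$. Indeed, $\cM$ has no non-zero section with smaller support.
\end{enumerate}

The Grothendieck group $K_0(T)$ of mixed Hodge modules on a variety $T$ is free on the simple objects. The module $\Gr^WM=\bigoplus_i\Gr^W_iM$ is semisimple, so it is determined by the class $[M]$. Put $\LL[M]=[M(-1)]$. Since $\LL$ raises weights by two, $\LL-1$ is injective on $K_0(T)$. If $i$ is the inclusion of the zero locus of a function $h$, the triangles for $\mathrm{can}$ and $\mathrm{Var}$ \cite[Cor.~2.24]{Sai90} give
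\begin{equation}\label{eq-canvar}
i^*[M]=[\varphi_{h,1}M]-[\psi_{h,1}M],\qquad i^![M]=[\varphi_{h,1}M]-\LL[\psi_{h,1}M].
\end{equation}

For $x\in T$, define an additive map $\chi_x\colon K_0(T)\to\ZZ[t^{\pm1}]$ by
\[ \chi_x(M)=\sum_{j,p}(-1)^j\dim\Gr^F_p\cH^j(i_x^*M)\,t^p. \]
It satisfies $\chi_x(M(1))=t\chi_x(M)$, and it is a constructible function of $x$.

\begin{lemma}\label{lem-detect} Let $M$ be a mixed Hodge module on $T$.
\begin{enumerate}
\item For every irreducible closed $S\subseteq T$, we have $\ord\chi_{x_S}(M)\geq p(M)+\dim S$. Equality holds if $S$ is an irreducible component of $\Supp F_{p(M)}\cM$.
\item $\max_{x\in T}\deg\chi_x(\mathbf DM)=-p(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a smooth dense open subset of $S$, the cohomology modules of the restriction of $M$ are variations of mixed Hodge structure. Passing to a fiber raises $p$ by $\dim S$. With (a), this proves the inequality in (1).

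Now let $S$ be a component of $\Supp F_{p(M)}\cM$, and consider the coefficient of $t^{p(M)+\dim S}$ in $\chi_{x_S}(M)$. By the inequality, only simple constituents $M'$ with $p(M')=p(M)$ can contribute. By (c), the support of such an $M'$ either misses $x_S$ or equals $S$, and the second case occurs. Each $M'$ of the second kind contributes a non-zero integer of sign $(-1)^{\dim S}$. This proves (1).

The polynomial $\chi_x(\mathbf DM)(t^{-1})$ is obtained by replacing $i_x^*$ with $i_x^!$ in the definition of $\chi_x(M)$. By (a), its order is at least $p(M)$. If $M'$ has support $S$, then $i_{x_S}^![M']=\LL^{\dim S}i_{x_S}^*[M']$. So the preceding argument shows that the order equals $p(M)$ at $x=x_S$.
\end{proof}

\subsection{Specialization and spectrum}
Let $M$ be a monodromic mixed Hodge module on $X\times\Aff^r_z$. We write $\cM^\chi$ for the generalized eigenspace of $\sum z_i\partial_{z_i}$ with eigenvalue $\chi-r$, and $\sigma$ for the zero section.

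\begin{proposition}[{\cite{CD,CDS}; see \cite[Props.~1.5, 1.6]{DOR2} and \cite[Section~2]{Dir}}]\label{prop-Koszul}
We have $F_p\cM=\bigoplus_\chi F_p\cM^\chi$. The Koszul complex
\[ F_p\cM^\chi\xrightarrow{\ z\ }(F_p\cM^{\chi+1})^{\oplus r}\xrightarrow{\ z\ }\cdots\xrightarrow{\ z\ }F_p\cM^{\chi+r} \]
is acyclic for $\chi>0$. For $\chi=0$, its $j$-th cohomology is $F_p\cH^j\sigma^!M$.
\end{proposition}

In particular, $M\mapsto F_p\cM^\chi$ is an exact functor.

Let $B_f=\bigoplus_\alpha\cO_X\partial_t^\alpha\delta_f$ be the direct image of $\cO_X$ under the graph embedding of $f$, with $F_{k-n}B_f=\bigoplus_{|\alpha|\leq k}\cO_X\partial_t^\alpha\delta_f$. The deformation to the normal cone is
\[ \cX=\{(x,z,u)\in X\times\Aff^r\times\Aff^1\mid f(x)=uz\}. \]
It is a complete intersection of dimension $n+1$. It is smooth where $u\neq0$, and $V(u)=Z\times\Aff^r$. The unipotent specialization is
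\[ \Psi=\Spe(B_f)^\ZZ=\psi_{u,1}\QQ^H_{\cX}[n+1], \]
with underlying filtered module $\bigoplus_{k\in\ZZ}\Gr_V^kB_f$. Its weight filtration is the monodromy filtration centered at $n$. Up to a non-zero scalar, the monodromy logarithm $N$ acts on $\Gr_V^kB_f$ as $s+k$, where $s=-\sum\partial_{t_i}t_i$; see \cite{BMS,CD}.

The module $L=\QQ^H_{Z\times\Aff^r}[n]$ embeds in $\Psi$, and $Q^\ZZ=\Psi/L$. For $k<r$ we have $\cQ^k=\Gr_V^kB_f$. By \cite[\S2]{DOR2}, for $\xi\in\Aff^r$ general (depending on $x$),
\begin{equation}\label{eq-spectrum}
\Spe_\ZZ(Z,x)=(-1)^rt^{d+1}\chi_{(x,\xi)}(Q^\ZZ).
\end{equation}
We put
\[ q_k=q_k(Z)=p(\cQ^k,F)+n-1. \]

\begin{proposition}[{\cite[Lem.~5.2 and (5.9)]{DOR2}, \cite[Prop.~3.4]{Dir}}]\label{prop-known} \leavevmode
\begin{enumerate}
\item We have $p(Q^\ZZ)=p(\cQ^r,F)$, and $q_{k+1}\leq q_k\leq q_{k+1}+1$ for $1\leq k<r$.
\item Let $j\colon U\to X\times\Aff^r_y$ be the inclusion. The derived direct image $E=j_*\varphi_{g|_U,1}\QQ_U^H[n+r]$ is a single monodromic mixed Hodge module, and $F_p\mathcal E^{r-k}\cong F_{p-k+r}\cQ^k$ for all $p,k\in\ZZ$.
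\end{enumerate}
\end{proposition}

Let $G^jB_f$ be the $\mathcal D_X$-span of the sections $t^\beta\partial_t^\gamma\delta_f$ with $|\beta|-|\gamma|\geq j$. By definition, $b_f(s)$ is the minimal polynomial of $s$ on $\Gr_G^0B_f$. Since $(s+|\beta|-|\gamma|)\,t^\beta\partial_t^\gamma=t^\beta\partial_t^\gamma\,s$, we get
\begin{equation}\label{eq-G}
b_f(s+j)\,G^jB_f\subseteq G^{j+1}B_f\qquad\text{for all }j\in\ZZ.
\end{equation}

\section{Main Results}\label{sec-main}

We first express the HRH level of any local complete intersection as the lowest Hodge index of an intrinsic module. The main theorems come from locating such modules inside the specialization.

\subsection{An intrinsic vanishing module}\label{ss-Phi}
Let $T$ be a local complete intersection of pure dimension $e$. Then $A_T=\QQ_T^H[e]$ is a mixed Hodge module of weights $\leq e$, and $\Gr^W_eA_T$ is the intersection complex \cite[\S4.5]{Sai90}. Define
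\[ A_T^\vee=(\mathbf DA_T)(-e),\qquad \Phi_T=\bigoplus_{i\geq1}\bigoplus_{j=1}^i(\Gr^W_{e-i}A_T)(-j). \]
The module $\Phi_T$ is semisimple and supported on the singular locus. If $\mu\colon T'\to T$ is smooth of relative dimension $c$, then $\Phi_{T'}=\mu^*\Phi_T[c]$.

\begin{lemma}\label{lem-Phi} The following hold.
\begin{enumerate}
\item $\mathbf D\Phi_T\cong\Phi_T(e+1)$.
\item $(\LL-1)[\Phi_T]=\LL\big([A_T^\vee]-[A_T]\big)$.
\item $\HRH(T)=p(\Phi_T)+e-1=\min_{i\geq1}p\big((\Gr^W_{e-i}A_T)(-i)\big)+e-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $K_i=\Gr^W_{e-i}A_T$. A polarization gives $\mathbf DK_i\cong K_i(e-i)$. Hence $\mathbf D(K_i(-j))\cong K_i(-(i+1-j))(e+1)$, which proves (1). It also gives $\Gr^W_{e+i}A_T^\vee\cong K_i(-i)$. Therefore $[A_T^\vee]-[A_T]=\sum_i(\LL^i-1)[K_i]$, which proves (2).

For (3), embed $T$ locally with codimension $c$ in a smooth variety of dimension $e+c$. The only non-zero local cohomology module is $A_T^\vee(-c)$. By \cite[Thm.~D(1)]{DOR1}, $\HRH(T)\geq k$ if and only if $F_{k-e-c}$ of this module lies in its lowest weight piece $W_{e+2c}$. This says that $F_{k-e}(K_i(-i))=0$ for all $i\geq1$, or equivalently that $p(\Phi_T)>k-e$.
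\end{proof}

By (3) and (b), the HRH level does not change under smooth surjective morphisms.

\begin{lemma}\label{lem-fiber} Let $i\colon T_\xi\to T$ be a general fiber of a dominant morphism $T\to\Aff^c$. Then $i^*[\Phi_T]=(-1)^c[\Phi_{T_\xi}]$, and $\HRH(T_\xi)\geq\HRH(T)$.
\end{lemma}

\begin{proof}
Fix a Whitney stratification adapted to the constituents of $A_T$. A general fiber is transversal to it. If we cut by one coordinate of $\Aff^c$ at a time, all vanishing cycles are therefore zero near $T_\xi$. By \eqref{eq-canvar}, $i^!=\LL^ci^*$ on the classes of these constituents and of their twists. We have $[A_{T_\xi}]=(-1)^ci^*[A_T]$, and by duality
\[ [A^\vee_{T_\xi}]=(-1)^c\LL^{-c}i^![A_T^\vee]=(-1)^ci^*[A_T^\vee]. \]
The first claim follows from Lemma~\ref{lem-Phi}(2) and the injectivity of $\LL-1$. It can be rewritten as $[\Phi_{T_\xi}]=(-1)^c\LL^{-c}i^![\Phi_T]$. By (a) we get $p(\Phi_{T_\xi})\geq p(\Phi_T)+c$, which is the second claim.
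\end{proof}

Here is the form of the decomposition of Dimca and Saito \cite{DS} that we need. We include a short proof.

\begin{proposition}\label{prop-DS} Let $Y$ be a local complete intersection of pure dimension $e+1$. Let $h$ be a non-zero divisor on $Y$ such that $Y$ is smooth outside $T=V(h)$. Then
\[ \Gr^W\varphi_{h,1}A_Y\cong\Phi_T\oplus\Phi_Y(1). \]
\end{proposition}

\begin{proof}
Let $i\colon T\to Y$ be the inclusion, and put $\psi=[\psi_{h,1}A_Y]$, $\varphi=[\varphi_{h,1}A_Y]$ and $\Delta=[A_Y^\vee]-[A_Y]$. The class $\Delta$ is a combination of modules supported on $T$. On such modules $\psi_{h,1}$ is zero and $\varphi_{h,1}$ is the identity. We have $i^*A_Y=A_T[1]$, and dually $i^!A_Y^\vee=A_T^\vee(-1)[-1]$. Hence \eqref{eq-canvar} gives
\[ [A_T]=\psi-\varphi,\qquad \LL[A_T^\vee]=\LL\psi-\varphi-\Delta. \]
Eliminating $\psi$ and using Lemma~\ref{lem-Phi}(2), we find
\[ (\LL-1)\varphi=\LL\big([A_T^\vee]-[A_T]\big)+\Delta=(\LL-1)\big([\Phi_T]+\LL^{-1}[\Phi_Y]\big). \]
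Now cancel $\LL-1$. Semisimple modules with the same class are isomorphic.
\end{proof}

\subsection{The Hodge filtration on the specialization}\label{ss-Q}
By \eqref{eq-canvar}, we have $[Q^\ZZ]=[\Psi]-[L]=[\varphi_{u,1}A_\cX]$. Proposition~\ref{prop-DS} therefore gives
\begin{equation}\label{eq-decomp}
\Gr^WQ^\ZZ\cong C\oplus R,\qquad C=\Phi_Z\boxtimes\QQ^H_{\Aff^r}[r],\quad R=\Phi_\cX(1).
\end{equation}
Both summands are monodromic. The map $(x,z,u)\mapsto(x,\CC z)$ makes $\cX\cap\{z\neq0\}$ a $\mathbb G_m$-bundle over $\cZ_{r-1}$. By Lemma~\ref{lem-Phi}(3),
\begin{equation}\label{eq-pCR}
p(C)=p(C|_{z\neq0})=h_r+1-n,\qquad p(R|_{z\neq0})=h_{r-1}+1-n.
\end{equation}

\begin{proposition}\label{prop-top} We have $q_r=\min\{h_r,h_{r-1}\}$. If $r\geq2$, then $q_{r-1}\geq h_{r-1}$.
\end{proposition}

\begin{proof}
Let $M$ be monodromic. By Proposition~\ref{prop-Koszul}, the map $z\colon\cM^k\to(\cM^{k+1})^{\oplus r}$ is injective for all $k\geq1$. So no non-zero section of $\cM^k$ is supported on the zero section, and
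\[ p(\cM^k,F)\geq p(M|_{z\neq0})\qquad(k\geq1). \]
Take $M=Q^\ZZ$ and $k=r$. With Proposition~\ref{prop-known}(1), this gives $p(\cQ^r,F)=p(Q^\ZZ)=p(Q^\ZZ|_{z\neq0})$. The first claim now follows from \eqref{eq-decomp} and \eqref{eq-pCR}.

The monodromic pieces of $C$ of index less than $r$ are zero. So for $r\geq2$ we get $p(\cQ^{r-1},F)=p(\mathcal R^{r-1},F)\geq p(R|_{z\neq0})$, which is the second claim.
\end{proof}

To reach the other pieces, we describe them as spaces of sections on $\PP=\PP^{r-1}_y$. Let $E$ be as in Proposition~\ref{prop-known}(2). The $\cO_X[y]$-module $\mathcal G_m=F_{m-n-r}\mathcal E$ is graded by the generalized eigenvalues of $\sum y_i\partial_{y_i}$. Its part of degree $-k$ is isomorphic to $F_{m-k-n}\cQ^k$. Let $\cF_m$ be the associated coherent sheaf on $X\times\PP$, and let $\pi\colon X\times\PP\to X$ be the projection. Note that $\cF_m$ depends only on the filtered module $\varphi_{g|_U,1}(\cO_U)$.

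\begin{lemma}\label{lem-sections} For all $m$ and all $k\leq r$, we have $\mathbf R\pi_*\cF_m(-k)\cong F_{m-k-n}\cQ^k$, placed in degree zero.
\end{lemma}

\begin{proof}
Let $\mathfrak m=(y_1,\dots,y_r)$. It is enough to show that all the modules $H^i_{\mathfrak m}(\mathcal G_m)$ vanish in degrees $\geq-r$. The Koszul complex of Proposition~\ref{prop-Koszul} for $E$, with index $\chi$, computes the part of degree $\chi-r$ of $\operatorname{Ext}^\bullet_{\CC[y]}(\CC,\mathcal G_m)$. It is acyclic for $\chi>0$. It is also acyclic for $\chi=0$, because $\sigma^!j_*=0$. So these Ext modules vanish in degrees $\geq-r$.

Each $\CC[y]/\mathfrak m^\ell$ is an iterated extension of modules $\CC(-b)$ with $b\geq0$. Hence $\operatorname{Ext}^\bullet_{\CC[y]}(\CC[y]/\mathfrak m^\ell,\mathcal G_m)$ vanishes in the same degrees. Now take the limit over $\ell$.
\end{proof}

Cover $\sG_k$ by finitely many open sets $O$ on which the bundle of annihilators $\Lambda^\perp\subseteq\Aff^r_y$ has a frame $e_1,\dots,e_k$. In $X\times O$, the variety $\cZ_k$ is cut out by the regular sequence $\langle e_1,f\rangle,\dots,\langle e_k,f\rangle$. We define $q_\ell(\cZ_k)$ as the minimum of the invariants $q_\ell$ of these complete intersections.

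\begin{proposition}\label{prop-invariance} For $1\leq\ell\leq k\leq r$, we have $q_\ell(\cZ_k)=q_\ell(Z)$.
\end{proposition}

\begin{proof}
Let $I=\{(x,\Lambda,[y])\mid y\in\Lambda^\perp\}\subseteq X\times\sG_k\times\PP$, with projections $a\colon I\to X\times\sG_k$ and $b\colon I\to X\times\PP$. The map $b$ is a Grassmann bundle.

Over $O$, the function $\sum y_i'\langle e_i,f\rangle$ attached to $\cZ_k$ is the pullback of $g$ under the map
\[ (x,\Lambda,y')\mapsto\Big(x,\sum y_i'e_i(\Lambda)\Big). \]
This map is smooth where $y'\neq0$, and it commutes with scaling. Vanishing cycles commute with smooth pullback, and the index $m$ was normalized by the dimension of $U$. So the sheaf $\cF_m$ attached to $\cZ_k$ is $b^*\cF_m$. Applying Lemma~\ref{lem-sections} to $Z$ and to $\cZ_k$, we obtain
\[ q_\ell(Z)\geq m-\ell\iff\mathbf R\pi_*\cF_m(-\ell)=0,\qquad q_\ell(\cZ_k)\geq m-\ell\iff\mathbf Ra_*b^*(\cF_m(-\ell))=0. \]

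Assume the second vanishing. Push it forward to $X$ and use $\mathbf Rb_*\cO_I=\cO_{X\times\PP}$. This gives the first vanishing.

Conversely, assume the first vanishing. By Proposition~\ref{prop-known}(1), we have $q_{\ell+i}(Z)\geq m-\ell-i$ for $0\leq i\leq r-\ell$. So $\mathbf R\pi_*\cF_m(-\ell-i)=0$ for these $i$, by Lemma~\ref{lem-sections}. Let $\mathcal S$ be the tautological bundle of rank $r-k$ on $\sG_k$. Then $I$ is the zero locus of a regular section of $\mathcal S^\vee\boxtimes\cO(1)$. Since $b$ is flat, the Koszul complex gives a resolution of $b^*(\cF_m(-\ell))$ with terms
\[ {\textstyle\bigwedge^i}\mathcal S\boxtimes\cF_m(-\ell-i),\qquad 0\leq i\leq r-k. \]
As $r-k\leq r-\ell$, every term has zero derived direct image on $X\times\sG_k$. This gives the second vanishing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Q}\textup{(1)} and \textup{(2)}]
Part (1) follows from Propositions~\ref{prop-top} and~\ref{prop-known}(1).

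Let $1\leq k\leq r-1$. The first claim of Proposition~\ref{prop-top}, applied to $\cZ_k$, gives $q_k(\cZ_k)\leq h_k$. The blow-up of $X\times\sG_{k+1}$ along $\cZ_{k+1}$ is
\[ \{(x,\Lambda,\Lambda')\in X\times\sG_{k+1}\times\sG_k\mid\Lambda\subset\Lambda',\ f(x)\in\Lambda'\}. \]
This is a projective bundle over $\cZ_k$, so its HRH level is $h_k$. The second claim of Proposition~\ref{prop-top}, applied to $\cZ_{k+1}$, therefore gives $q_k(\cZ_{k+1})\geq h_k$. By Proposition~\ref{prop-invariance}, both $q_k(\cZ_k)$ and $q_k(\cZ_{k+1})$ equal $q_k(Z)$. Hence $q_k(Z)=h_k$.
\end{proof}

The inequalities in Theorem~\ref{thm-Q}(3) now follow from Proposition~\ref{prop-known}(1) and $q_r\leq h_r$. Example~\ref{ex-realize} shows that they are sufficient.

\subsection{The integer spectrum}\label{ss-spectrum}
For a local complete intersection $T$ of pure dimension $e$ and $x\in T$, put $P'(T,x)=t^{e+1}\chi_x(\Phi_T)$. This polynomial depends only on $T$ and $x$.

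\begin{proposition}\label{prop-recursion} For every $x\in Z$, we have $\Spe_\ZZ(Z,x)=P'(Z,x)+P'(Z_{r-1},x)$. Consequently $P(Z,x)=P'(Z,x)$.
\end{proposition}

\begin{proof}
Write $\Lambda_{r-1}=\CC\xi$ with $\xi$ general. The fiber of $z\colon\cX\to\Aff^r$ over $\xi$ is $\{(x,u)\mid f(x)=u\xi\}$, which projects isomorphically onto $Z_{r-1}$. By Lemma~\ref{lem-fiber},
\[ \chi_{(x,\xi)}(R)=(-1)^r\,t\,\chi_x(\Phi_{Z_{r-1}}). \]
We also have $\chi_{(x,\xi)}(C)=(-1)^r\chi_x(\Phi_Z)$. The first formula now follows from \eqref{eq-spectrum} and \eqref{eq-decomp}. Apply it to each $Z_k$, with equations $X\to\Aff^r/\Lambda_k$, and take the alternating sum. The sum telescopes, and $P'(Z_0,x)=0$ because $Z_0=X$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-spectrum}]
By Proposition~\ref{prop-recursion} and Lemma~\ref{lem-Phi}(1),
\[ P(Z,x)=t^{d+1}\chi_x(\Phi_Z)=\chi_x(\mathbf D\Phi_Z). \]
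Lemma~\ref{lem-detect} gives
\[ \max_x\deg P(Z,x)=-p(\Phi_Z),\qquad\min_S\big(\ord P(Z,x_S)-\dim S\big)=p(\Phi_Z)+d+1. \]
Since $\HRH(Z)=p(\Phi_Z)+d-1$, both formulas for $\HRH(Z)$ follow.

Now shrink $X$ around $x$. Lemma~\ref{lem-fiber}, applied to $\cZ_{r-1}$ over an affine chart of $\sG_{r-1}$, gives $\HRH_x(Z_{r-1})\geq h_{r-1}$. So the first inequality follows from Theorem~\ref{thm-Q}(1).

By (a), we have $\ord P'(T,x)\geq\HRH_x(T)+2$ for every $T$. So the second inequality follows from Proposition~\ref{prop-recursion}.

If $T\setminus\{x\}$ is smooth, then $\Phi_T$ is supported at $x$. In this case $P'(T,x)$ has non-negative coefficients, and its order equals $\HRH_x(T)+2$. Suppose that $Z\setminus\{x\}$ is smooth. Then so is $Z_{r-1}\setminus\{x\}$: outside $Z$ this is Bertini's theorem, and along $Z$ it holds because $Z$ is a Cartier divisor in $Z_{r-1}$. The last two assertions follow.
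\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-codim2}\textup{(1)}]
For $r=1$, combine Theorems~\ref{thm-Q}(1) and~\ref{thm-spectrum}. Let $r=2$. We may assume that $p_0=p(Q^\ZZ)$ is finite. Put $\Sigma=\Supp F_{p_0}\cQ^\ZZ$. By \eqref{eq-spectrum} and Lemma~\ref{lem-detect}(1), applied to the sets $S\times\Aff^2$, it suffices to find a component of $\Sigma$ of the form $S\times\Aff^2$.

The set $\Sigma$ is conic, so its image in $X$ is closed. Let $S$ be a component of this image. If $S\times\Aff^2\subseteq\Sigma$, we are done. Otherwise, we can replace $X$ by an open subset meeting $S$ so that all fibers of $\Sigma\to X$ have dimension at most one. This does not change $p_0$. We will reach a contradiction.

The support of each Hodge piece of $C$ is a union of fibers $\{x\}\times\Aff^2$. Hence $p(C)>p_0$, that is, $h_2>q_2$. Theorem~\ref{thm-Q} then gives $q_2=h_1=q_1$, and $p(R|_{z\neq0})=p_0$.

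Since $r=2$, both $R|_{z\neq0}$ and $\Gr^W(E|_U)\cong\Phi_{V(g|_U)}$ are pullbacks of $\Phi_{\cZ_1}$, up to shift and twist. So the support of the first non-zero sheaf $\cF_m$ is identified with the projectivization of $\Sigma$. This is finite over $X$, and therefore $\pi_*\cF_m(-2)\neq0$. On the other hand, $\cF_{m-1}=0$. Lemma~\ref{lem-sections} gives $p(\cQ^2,F)\leq m-2-n<p(\cQ^1,F)$, contradicting $q_1=q_2$.
\end{proof}

\subsection{Bernstein--Sato polynomials}\label{ss-BS}
Theorem~\ref{thm-BS} cannot be deduced from a bound on $p(Q^\ZZ)$, as Example~\ref{ex-cusps} shows. We bound $p(\Psi/W_n\Psi)$ instead. The kernel of $s+r$ is used in a similar way in the study of $k$-rational singularities in \cite{CDM}.

\begin{proof}[Proof of Theorem~\ref{thm-BS}]
Let $k\geq0$ and assume $\widetilde\alpha_\ZZ(Z)\geq r+k+1$. We must show that $\HRH(Z)\geq k$.

Give $\cM=\Gr_V^rB_f$ the filtration induced by $G$. Then $G^j\cM=0$ for $j\gg0$. By \eqref{eq-G}, the operator $b_f(s+j)=(s+j+r)\,\widetilde b_f(s+j)$ kills $\Gr_G^j\cM$. Recall that $s+r$ is nilpotent on $\cM$. For $j\geq-k$ we have $\widetilde b_f(j-r)\neq0$, so $\widetilde b_f(s+j)$ is invertible on $\Gr_G^j\cM$. Hence $\Gr_G^j\cM=0$ for all $j\geq-k$ with $j\neq0$, and $s+r$ kills $\Gr_G^0\cM$. It follows that $s+r$ kills $G^{-k}\cM$.

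Since $F_{k-n}B_f\subseteq G^{-k}B_f$, we obtain
\[ F_{k-n}\Gr_V^rB_f\subseteq\ker N\subseteq W_n\Psi. \]
So for $i\geq1$, the step $F_{k-n}$ vanishes on the $r$-th monodromic piece of $\Gr^W_{n+i}\Psi$. Now
\[ \Gr^W_{n+i}\Psi\cong(\Gr^W_{n-i}\Psi)(-i)\supseteq(\Gr^W_{n-i}L)(-i)=(\Gr^W_{d-i}A_Z)(-i)\boxtimes\QQ^H_{\Aff^r}[r]. \]
On the $r$-th monodromic piece of the last module, $F_{k-n}$ equals $F_{k-d}\big((\Gr^W_{d-i}A_Z)(-i)\big)$. This is therefore zero for all $i\geq1$, and Lemma~\ref{lem-Phi}(3) gives $\HRH(Z)\geq k$.
\end{proof}

\section{Examples}\label{sec-ex}

\subsection{Products of hypersurfaces}
If $f_1,\dots,f_r$ involve disjoint sets of variables, then \cite[Prop.~3.2]{DMS} gives filtered isomorphisms
\begin{equation}\label{eq-product}
\Gr_V^kB_f\cong\bigoplus_{\gamma_1+\dots+\gamma_r=k}\Gr_V^{\gamma_1}B_{f_1}\boxtimes\dots\boxtimes\Gr_V^{\gamma_r}B_{f_r}.
\end{equation}
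Let $h$ be a function of $n_h$ variables with at most one singular point, and put $\nu_h(\gamma)=p(\Gr_V^\gamma B_h,F)+n_h$. By the definition of the spectrum and the filtered isomorphisms given by $t$ and $\partial_t$, we have $\nu_h(\gamma)=0$ for $\gamma\in\ZZ_{>0}$. For all other $\gamma$,
\[ \nu_h(\gamma)=\lfloor\alpha\rfloor+\max\{0,-\lfloor\gamma\rfloor\}, \]
where $\alpha$ is the least spectral number of $h$ in $\gamma+\ZZ$. If there is none, then $\nu_h(\gamma)=+\infty$. By \eqref{eq-product} and Theorem~\ref{thm-Q}(2), for $1\leq k<r$ we get
\[ h_k+1=\min\Big\{\sum_i\nu_{f_i}(\gamma_i)\ \Big|\ \sum_i\gamma_i=k\Big\}. \]

\begin{example}[Proof of Theorem~\ref{thm-Q}(3)]\label{ex-realize}
Let $r\geq2$. For $a\geq0$ and $1\leq\kappa\leq r$, we construct a model with
\[ h_k=a-1+\max\{0,\kappa-k\}\quad(1\leq k<r),\qquad h_r=\begin{cases}+\infty&\kappa<r,\\ a-1&\kappa=r.\end{cases} \]

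For $\kappa=r$, let $f_1$ be a sum of $2a+2$ squares and let $f_2,\dots,f_r$ be new variables. The only spectral number of $f_1$ is $a+1$, and the formulas above give the stated values.

For $\kappa<r$, put $c=r-\kappa+1\geq2$. Choose distinct primes $\ell_i>c$, indexed by $i\in\ZZ/c$. Let $f_i=u_i^{c\ell_i}+v_i^{\ell_{i+1}}$ for $1\leq i\leq c$, and add to $f_1$ the squares of $2a$ new variables. Let $f_{c+1},\dots,f_r$ be new variables. For $i\leq c$, the spectral numbers of $f_i$ are
\[ \frac{\lambda}{c\ell_i}+\frac{\mu}{\ell_{i+1}},\qquad0<\lambda<c\ell_i,\quad0<\mu<\ell_{i+1}, \]
increased by $a$ when $i=1$. None is an integer. So $Z$ is a product of rational homology manifolds, and $h_r=+\infty$.

Consider a non-zero summand of \eqref{eq-product} with $k<r$. Each integral $\gamma_i$ is positive, so some $\gamma_i$ with $i\leq c$ is not an integer. Its denominator is divisible by $\ell_{i+1}$, and only $\gamma_{i+1}$ can cancel this factor. Going around $\ZZ/c$, we see that none of $\gamma_1,\dots,\gamma_c$ is an integer. Their fractional parts add up to at least $1$. Hence
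\[ \sum_{i\leq c}\lfloor\gamma_i\rfloor\leq k-(r-c)-1=k-\kappa, \]
and so $\sum\nu_{f_i}(\gamma_i)\geq a+\max\{0,\kappa-k\}$. To get equality, take $\lambda=\ell_i-c$ and $\mu=1$. This gives numbers $\beta_i=\frac1c-\frac1{\ell_i}+\frac1{\ell_{i+1}}\in(0,1)$ with sum $1$. Then set $\gamma_1=\beta_1+k-\kappa$, $\gamma_i=\beta_i$ for $2\leq i\leq c$, and $\gamma_i=1$ for $i>c$.

Now let $(h_1,\dots,h_r)$ be any tuple satisfying the inequalities of Theorem~\ref{thm-Q}(3). If $h_k=+\infty$ for some $k<r$, then all entries are infinite, and a smooth $Z$ realizes the tuple. Otherwise, take the model with $a=h_\kappa+1$ for each $\kappa$ such that $h_\kappa$ is finite. By the inequalities, the given tuple is the termwise minimum of the tuples of these models.

After multiplying by affine spaces, we can place the models in a common $\Aff^n$. Translate them so that the origin of each lies on no other. In a small affine neighborhood $X$ of these origins they are disjoint, and their union $Z$ is cut out by $r$ equations, by the Chinese remainder theorem. Changing the equations by an invertible matrix does not change $\cZ_k$ up to isomorphism. Shrinking around the origin does not change the invariants of a model, since it is weighted homogeneous. Hence $Z$ realizes the tuple.
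\end{example}

\begin{example}[A product of cusps]\label{ex-cusps}
Let $f=(x^2+y^3,\ z^2+w^3)$ on $\Aff^4$. Each factor has Bernstein--Sato polynomial $(s+\frac56)(s+1)(s+\frac76)$. By \cite[Thm.~5]{BMS}, the roots of $b_f(s)$ are the pairwise sums of these roots, and they are simple. Thus $b_f(s)=\prod_{i=10}^{14}(s+\frac i6)$ and $\widetilde\alpha_\ZZ(Z)=+\infty$.

The variety $Z$ is a rational homology manifold, so $P(Z,0)=0$. Therefore $\Spe_\ZZ(Z,0)=\Spe_\ZZ(Z_1,0)=2t^2$, and $Q^\ZZ\neq0$. So the inequalities
\[ \widetilde\alpha_\ZZ(Z)\leq p(Q^\ZZ,F)+n+r,\qquad\widetilde\alpha_{\ZZ,x}(Z)-r+1\leq\Spe_{\min,\ZZ}(Z,x) \]
of \cite[Cor.~E]{DOR2} both fail without the hypothesis of rational singularities.
\end{example}

\subsection{A curve with no integer spectral numbers}

\begin{example}[Proof of Theorem~\ref{thm-codim2}(2)]
Let $a$ be a large odd integer. Near $0\in\Aff^4$, take
\[ f_1=x^2-yz,\qquad f_2=z^2+w^2-y^3,\qquad f_3=w^a-y^{2a+1}. \]
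Parametrize $f_3=0$ by $y=\tau^a$, $w=\tau^{2a+1}$. For small $\tau\neq0$, the remaining equations become $z=x^2/y$ and $x^4=\tau^{5a}(1-\tau^{a+2})$. Since $5a$ is odd, they define a connected \'etale cover of the punctured disc. So $Z$ is a reduced unibranch curve, and hence a rational homology manifold.

The surface $Z'=V(f_1,f_2)$ has an isolated singularity, by the Jacobian criterion. It is weighted homogeneous, with weights $(5,4,6,6)$ for $(x,y,z,w)$. Setting $z=1$, we see that $(Z'\setminus\{0\})/\CC^*$ is birational to the quotient of the curve $w^2=x^6-1$ by $\mu_6$ acting on $x$. This quotient is the $w$-line. The link of $Z'$ is thus Seifert fibered over $\PP^1$ with non-zero Euler number, so it is a rational homology sphere.

The surface $Z_2$ has equations $f_1-c_1f_3=f_2-c_2f_3=0$ for some constants $c_1,c_2$. Isolated complete intersection singularities are finitely determined, so for large $a$ the analytic germs of $Z_2$ and $Z'$ at $0$ are isomorphic. Thus $\HRH_0(Z)=\HRH_0(Z_2)=+\infty$, and Theorem~\ref{thm-spectrum} gives $\Spe_\ZZ(Z,0)=0$.

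On the other hand, a general linear combination of $f_1,f_2,f_3$ has a non-degenerate quadratic part. It defines a three-dimensional ordinary double point, whose HRH level is $0$. By Lemma~\ref{lem-fiber}, we have $h_1\leq0$ on every neighborhood of $0$. Hence $q_3\leq q_1=h_1\leq0$, and $Q^\ZZ_0\neq0$.

For $r>3$, add $r-3$ new variables as further equations. The new $Z_{r-1}$ and $Z_{r-2}$ are isomorphic to the old $Z_2$ and $Z_1$, and the same argument applies.
\end{example}

\subsection{Cones over intersections of quadrics}
Fix $m\geq r\geq2$ and put $n=2m$. On $X=\Aff^n$, let
\[ f_i=\sum_{j=1}^nj^{\,i-1}x_j^2\qquad(1\leq i\leq r). \]
Then $g=\sum_j\ell_j(y)x_j^2$, where any $r$ of the linear forms $\ell_j$ are independent.

\begin{lemma}\label{lem-gU} Every root of $b_{g|_U}(s)$ other than $-1$ lies in $[-m-\frac{r-1}2,\,-m]$.
\end{lemma}

\begin{proof}
At a critical point $(x,y)$ of $g|_U$, we have $\ell_j(y)x_j=0$ for all $j$, and the linear form $\sum x_j^2\ell_j$ is zero. At most $r-1$ of the $\ell_j$ vanish at $y$, and these are independent. Hence $x=0$. In suitable analytic coordinates at $(0,y)$, we have
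\[ g=\sum_{j\leq c}u_jx_j^2+\sum_{j>c}x_j^2\qquad\text{with }c\leq r-1. \]
The reduced Bernstein--Sato polynomials of $x^2$ and $ux^2$ are $s+\frac12$ and $(s+\frac12)(s+1)$. For a sum of weighted homogeneous functions in disjoint variables, each root of the reduced polynomial is a sum of such roots, one from each summand \cite[Thm.~0.8]{Sai94}. The claim follows.
\end{proof}

The computation of critical points also shows that $Z$ is the cone over a smooth complete intersection $V\subseteq\PP^{n-1}$, of dimension $d-1\geq1$. Let $J$ be the quotient of $\CC[x,y]$ by all partial derivatives of $g$. Let $J_k\subseteq J$ be spanned by the monomials of degree $k$ in $y$ and of degree $2(k+r-m)$ in $x$. By the theorem of Terasoma and Konno \cite{Ter,Kon} (see also \cite{AS}),
\begin{equation}\label{eq-Jacobian}
\dim J_k=h_{\rm prim}^{d-1-k,\,k}(V)\qquad\text{for all }k.
\end{equation}
We detect roots of $b_f(s)$ on a de Rham quotient of $B_f$. This is a classical method for homogeneous hypersurfaces, and it is used in \cite{CZ} for one distinguished root of a homogeneous ideal.

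\begin{proposition}\label{prop-roots} The numbers $-m,-m-1,\dots,-m-r+1$ are roots of $b_f(s)$.
\end{proposition}

\begin{proof}
We work with global sections, and put
\[ H=B_f\Big/\Big(\sum_it_iB_f+\sum_j\partial_{x_j}B_f\Big). \]
The quotient $B_f/\sum t_iB_f$ is the only non-zero local cohomology module $H^r_Z(\cO_X)$, and $H$ is its top de Rham cohomology. Hence $H\cong H^{n+r}_Z(X,\CC)\cong H_d^{\rm BM}(Z,\CC)$. This is the $(d-1)$-st homology of the link of the vertex, which is a circle bundle over $V$. The Gysin sequence and \eqref{eq-Jacobian} give
\[ \dim H=\dim H^{d-1}_{\rm prim}(V)=\sum_k\dim J_k. \]

Let $H_k\subseteq H$ be the image of $G^{-k}B_f$. Since $s+r=-\sum t_i\partial_{t_i}$, the operator $s$ acts on $H$ as $-r$. By \eqref{eq-G}, we get $b_f(-r-k)H_k\subseteq H_{k-1}$. It thus suffices to prove that $H_k\neq H_{k-1}$ for $m-r\leq k\leq m-1$.

Identify $B_f$ with $\CC[x,y]$ by $\partial_t^\alpha\delta_f\mapsto y^\alpha$. Then $t_i$ acts as $\frac{\partial g}{\partial y_i}-\frac{\partial}{\partial y_i}$, and $\partial_{x_j}$ acts as $\frac{\partial}{\partial x_j}-\frac{\partial g}{\partial x_j}$. Writing operators with $t$ and $\partial_x$ on the left, we see that $H_k$ is the image of the polynomials of degree at most $k$ in $y$. So $H_k/H_{k-1}$ is a quotient of the part of $J$ of degree $k$ in $y$.

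The operator $\sum\partial_{x_j}x_j+2\sum t_i\partial_{t_i}$ multiplies $x^\beta y^\alpha$ by $|\beta|-2(|\alpha|+r-m)$, and its image is zero in $H$. Hence $H_k/H_{k-1}$ is a quotient of $J_k$. Comparing total dimensions, we conclude that $H_k/H_{k-1}\cong J_k$ for all $k$.

The space $J_{m-r}$ consists of all forms of degree $m-r$ in $y$, so it is non-zero. Since $d-1-(m-r)=m-1$, Hodge symmetry and \eqref{eq-Jacobian} give $J_{m-1}\neq0$. For $m-r\leq k\leq m-1$, each monomial spanning $J_{m-1}$ is a multiple of a monomial spanning $J_k$. So $J_k\neq0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-conj}]
By \cite{Mus}, we have $b_g(s)=(s+1)b_f(s)$. There are $\lfloor r/2\rfloor$ integers $i$ with $\frac{r-1}2<i\leq r-1$. For each of them, $-m-i$ is a root of $b_g(s)$ by Proposition~\ref{prop-roots}. It differs from $-r$, and it is not a root of $b_{g|_U}(s)$ by Lemma~\ref{lem-gU}. If $m>r$, then $V$ is a smooth Fano complete intersection, so its cone $Z$ has rational singularities.
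\end{proof}

The smallest counterexample in this family is the cone over an elliptic quartic curve in $\PP^3$, where $m=r=2$. There $-3$ is a root of $b_g(s)$ but not of $(s+2)\,b_{g|_U}(s)$.

\begin{thebibliography}{DOR2}

\bibitem[AS]{AS} A.~Adolphson and S.~Sperber, \emph{On the Jacobian ring of a complete intersection}, J. Algebra \textbf{304} (2006); arXiv:math/0610228.

\bibitem[BMS]{BMS} N.~Budur, M.~Musta\c{t}\u{a} and M.~Saito, \emph{Bernstein--Sato polynomials of arbitrary varieties}, Compos. Math. \textbf{142} (2006).

\bibitem[CD]{CD} Q.~Chen and B.~Dirks, \emph{On $V$-filtration, Hodge filtration and Fourier transform}, Selecta Math. \textbf{29} (2023).

\bibitem[CDM]{CDM} Q.~Chen, B.~Dirks and M.~Musta\c{t}\u{a}, \emph{The minimal exponent and $k$-rationality for local complete intersections}, J. \'Ec. polytech. Math. \textbf{11} (2024).

\bibitem[CDS]{CDS} Q.~Chen, B.~Dirks and M.~Saito, \emph{Restrictions of mixed Hodge modules using generalized $V$-filtrations}, preprint.

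\bibitem[CZ]{CZ} Y.~Chen and H.~Zuo, \emph{A polynomial PDE criterion for the $-n/d$ root of the Bernstein--Sato polynomial of homogeneous ideals}, arXiv:2609.03976.

\bibitem[DMS]{DMS} A.~Dimca, P.~Maisonobe and M.~Saito, \emph{Spectrum and multiplier ideals of arbitrary subvarieties}, Ann. Inst. Fourier \textbf{61} (2011); arXiv:0705.4197.

\bibitem[DS]{DS} A.~Dimca and M.~Saito, \emph{Vanishing cycle sheaves of one-parameter smoothings and quasi-semistable degenerations}, J. Algebraic Geom. \textbf{21} (2012); arXiv:0810.4896.

\bibitem[Dir]{Dir} B.~Dirks, \emph{Some applications of microlocalization for local complete intersection subvarieties}, arXiv:2310.15277.

\bibitem[DMO]{DMO} B.~Dirks, L.~Maxim and S.~Olano, \emph{Hirzebruch--Milnor classes of local complete intersections, minimal exponent, and applications to higher singularities}, arXiv:2502.06537.

\bibitem[DOR1]{DOR1} B.~Dirks, S.~Olano and D.~Raychaudhury, \emph{A Hodge theoretic generalization of $\QQ$-homology manifolds I: general case}, arXiv:2501.14065.

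\bibitem[DOR2]{DOR2} B.~Dirks, S.~Olano and D.~Raychaudhury, \emph{A Hodge theoretic generalization of $\QQ$-homology manifolds II: local complete intersections}, arXiv:2607.25861.

\bibitem[DP]{DP} B.~Dirks and M.~Perlman, \emph{Microlocal Bernstein--Sato polynomials on singular ambient varieties}, arXiv:2607.06376.

\bibitem[ES]{ES} W.~Ebeling and J.~H.~M.~Steenbrink, \emph{Spectral pairs for isolated complete intersection singularities}, J. Algebraic Geom. \textbf{7} (1998).

\bibitem[Kon]{Kon} K.~Konno, \emph{On the variational Torelli problem for complete intersections}, Compositio Math. \textbf{78} (1991).

\bibitem[Mus]{Mus} M.~Musta\c{t}\u{a}, \emph{Bernstein--Sato polynomials for general ideals vs.\ principal ideals}, Proc. Amer. Math. Soc. \textbf{150} (2022).

\bibitem[PP]{PP} S.~G.~Park and M.~Popa, \emph{Hodge symmetry and Lefschetz theorems for singular varieties}, preprint.

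\bibitem[Sai90]{Sai90} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990).

\bibitem[Sai94]{Sai94} M.~Saito, \emph{On microlocal $b$-function}, Bull. Soc. Math. France \textbf{122} (1994).

\bibitem[Ter]{Ter} T.~Terasoma, \emph{Infinitesimal variation of Hodge structures and the weak global Torelli theorem for complete intersections}, Ann. of Math. \textbf{132} (1990).

\bibitem[Tor]{Tor} T.~Torrelli, \emph{Intersection homology $\mathcal D$-modules and Bernstein polynomials associated with a complete intersection}, Publ. Res. Inst. Math. Sci. \textbf{45} (2009); arXiv:0709.1578.

\end{thebibliography}

\end{document}
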